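\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{question}[theorem]{Question}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\g}{\mathfrak{g}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\ft}{\mathfrak{t}}
\newcommand{\fu}{\mathfrak{u}}
\DeclareMathOperator{\ch}{ch}

\begin{document}

\title[Components of $V(\rho)\otimes V(\rho)$: a short proof]
{Components of $V(\rho)\otimes V(\rho)$ up to saturation: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

Throughout, $\g$ is a complex simple Lie algebra of rank $r$, and $\ft\subset\fb$ are a Cartan and a Borel subalgebra. The simple roots and coroots are $\alpha_i$ and $\alpha_i^\vee$, for $i\in I=\{1,\dots,r\}$, and the positive roots add up to $2\rho$. We write $V(\lambda)$ for the irreducible module with dominant integral highest weight $\lambda$, and $\lambda\leq\mu$ when $\mu-\lambda$ is a nonnegative integral combination of simple roots. Every weight of $V(\rho)\otimes V(\rho)$ is at most $2\rho$. Kostant asked whether this is the only restriction on the components.

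\begin{question}[Kostant]
Does $V(\rho)\otimes V(\rho)$ contain $V(\lambda)$ for every dominant integral weight $\lambda\leq 2\rho$?
\end{question}

A positive answer would also list the components of the exterior algebra $\wedge\g$, since these two modules have the same components (see [Ko$_2$], or Lemma (6) below). Berenstein--Zelevinsky [BZ] gave a positive answer for $sl_n$. For general $\g$, the answer is known to be positive after a dilation of the following kind.

\begin{definition}
A \emph{saturation factor} for $\g$ is a positive integer $d$ such that the implication
\[
[V(N\lambda)\otimes V(N\mu)\otimes V(N\nu)]^{\g}\neq 0
\ \Longrightarrow\
[V(d\lambda)\otimes V(d\mu)\otimes V(d\nu)]^{\g}\neq 0
\]
holds for all integers $N\geq 1$ and all dominant integral weights $\lambda,\mu,\nu$ whose sum lies in the root lattice.
\end{definition}

Every $\g$ has a saturation factor; values for each type are collected in [Ku, \S10]. The theorem of Knutson--Tao [KT] says that $d=1$ is one for $sl_n$.

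The purpose of this note is to give a short proof of Theorem (3) below, which is due to Chiriv\`\i, Kumar and Maffei [CKM]. Their proof checks the Berenstein--Sjamaar inequalities for the eigencone by means of a result of Belkale--Kumar on Schubert classes. Nadimpalli--Pattanayak [NP] and Biswal--Jeralds [BJ] extended that method to other problems.

The closest earlier proofs are those of Jeralds--Kumar [JK, Theorem 5.6], written for affine Lie algebras, and of Boysal [Bo]. We keep their plan, which is to express $\lambda$ as an average of highest weights of $V(\rho)\otimes V(\rho)$ and then use the additivity of components. Both papers first classify the vertices of the polyhedron of dominant weights below $2\rho$, and obtain the average from the structure theory of polyhedra. They then show that the vertices give components: [JK] uses the theorem on PRV components, and [Bo] uses the Brauer--Klimyk formula with a norm estimate that excludes cancellation.

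Our proof needs no polyhedron. It builds the average directly from a decreasing chain of subsets of $I$. Because the subsets are nested, there is only one inequality to check, and it is the dominance of $\lambda$ at a single simple coroot. This is the new point of the note. The required components come from Kostant's highest weight vectors in $\wedge\g$ attached to ideals of $\fb$ (cf.\ [Ko$_1$]), so no theorem on tensor product multiplicities is needed either. The two classical facts that we use are proved in the Appendix. Thus the first assertion below rests only on highest weight theory and Weyl's character formula. The second is the case $d=1$, available by [KT], exactly as in [CKM].

\begin{theorem}
If $d$ is a saturation factor for $\g$, then $V(d\rho)\otimes V(d\rho)$ contains $V(d\lambda)$ for every dominant integral weight $\lambda\leq 2\rho$.

In particular, the answer to Question (1) is positive for $\g=sl_n$.
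\end{theorem}

\section{Proof of Theorem (3)}

\begin{proof}
For $J\subset I$, let $\Phi_J^+$ be the set of positive roots in the span of $\{\alpha_j\}_{j\in J}$, and let $b_J$ be their sum (so $b_\emptyset=0$). The coefficient of $\alpha_j$ in $b_J$ is a positive integer for $j\in J$, and is zero otherwise. For $j\in J$, the simple reflection $s_j$ permutes $\Phi_J^+\smallsetminus\{\alpha_j\}$, so
\begin{equation}\label{two}
b_J(\alpha_j^\vee)=2\qquad\text{for all } j\in J.
\end{equation}

\smallskip
\noindent\emph{Step 1: $\lambda$ is a rational convex combination of the weights $2\rho-b_J$.}

Expand $2\rho-\lambda$ in simple roots, and let $J_1$ be its support, i.e., the set of indices with positive coefficient. If $J_1\neq\emptyset$, subtract the largest multiple $t_1b_{J_1}$ that leaves all coefficients nonnegative. Then $t_1$ is a positive rational number, and the remainder has strictly smaller support $J_2$. Repeating this until nothing remains, we obtain $m\geq 0$ and positive rationals $t_1,\dots,t_m$ with
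\begin{equation}\label{chain}
2\rho-\lambda=\sum_{k=1}^m t_k\,b_{J_k},
\qquad J_1\supsetneq\dots\supsetneq J_m\supsetneq J_{m+1}=\emptyset .
\end{equation}
If $m\geq 1$, choose $j\in J_m$. It belongs to all of $J_1,\dots,J_m$, so evaluating \eqref{chain} at $\alpha_j^\vee$ and using \eqref{two} gives
\[
2(t_1+\dots+t_m)=2-\lambda(\alpha_j^\vee)\leq 2 .
\]
Hence $t_{m+1}:=1-(t_1+\dots+t_m)$ is nonnegative (also when $m=0$), and \eqref{chain} becomes
\begin{equation}\label{average}
\lambda=\sum_{k=1}^{m+1}t_k\,(2\rho-b_{J_k}),\qquad \sum_{k=1}^{m+1}t_k=1 .
\end{equation}

\smallskip
\noindent\emph{Step 2: each $2\rho-b_J$ is the highest weight of a component of $V(\rho)\otimes V(\rho)$.}

The root spaces of the positive roots outside $\Phi_J^+$ span an ideal $\fu_J$ of $\fb$. So the top exterior power of $\fu_J$ is a $\fb$-stable line in $\wedge\g$, of weight $2\rho-b_J$. This line generates a copy of $V(2\rho-b_J)$, which also occurs in $V(\rho)\otimes V(\rho)$ by Lemma (6).

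\smallskip
\noindent\emph{Step 3: conclusion.}

Let $N$ be a common denominator of the $t_k$. By \eqref{average}, $N\lambda$ is a sum of exactly $N$ weights of the form $2\rho-b_J$. Step 2 and additivity (Lemma (7)) give
\[
V(N\lambda)\subset V(N\rho)\otimes V(N\rho).
\]
Equivalently, $[V(N\rho)\otimes V(N\rho)\otimes V(N\lambda^*)]^{\g}\neq0$, where $\lambda^*$ is the highest weight of $V(\lambda)^*$. The root lattice contains $2\rho$ and $2\rho-\lambda$, hence also $\lambda$, $\lambda^*$ and $\rho+\rho+\lambda^*$. By Definition (2) we may therefore replace $N$ by $d$, that is, $V(d\lambda)\subset V(d\rho)\otimes V(d\rho)$. For $sl_n$, take $d=1$ by [KT].
\end{proof}

\begin{remark}
For an example, take $\g=sl_4$ and write weights in the basis of simple roots, so that $2\rho=(3,4,3)$. For the highest root $\lambda=(1,1,1)$, Step 1 gives
\[
2\rho-\lambda=(2,3,2)=\tfrac23\,(3,4,3)+\tfrac13\,(0,1,0).
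\]
Thus $3\lambda=0+0+(2\rho-\alpha_2)$, and $V(3\lambda)\subset V(3\rho)\otimes V(3\rho)$.
\end{remark}

\begin{remark}
The weights $2\rho-b_J$ are the vertices of the polytope mentioned in the Introduction, although we did not use this. That description is attributed to Kostant in [BZ, Proposition 13]. Proofs and generalizations appear in the appendix of [CKM], whose notation $b_J$ we have kept, and in [BJK], [JK] and [Bo]. Subtracting until the support shrinks is a familiar device, used for instance in the standard proof of Birkhoff's theorem on doubly stochastic matrices.
\end{remark}

\section{Appendix}

Neither of the following lemmas is new; we include their proofs to keep the note self-contained. The first is due to Kostant (cf.\ [Ko$_2$]).

\begin{lemma}
There is an isomorphism of $\g$-modules $\wedge\g\simeq\big(V(\rho)\otimes V(\rho)\big)^{\oplus 2^r}$.
\end{lemma}

\begin{proof}
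Weyl's character and denominator formulas give
\[
\ch V(\rho)=\prod_{\alpha>0}\frac{e^{\alpha}-e^{-\alpha}}{e^{\alpha/2}-e^{-\alpha/2}}
=\prod_{\alpha>0}\big(e^{\alpha/2}+e^{-\alpha/2}\big).
\]
Hence $2^r(\ch V(\rho))^2=2^r\prod_{\alpha>0}(1+e^{\alpha})(1+e^{-\alpha})=\ch(\wedge\g)$.
\end{proof}

The second is a case of the well-known semigroup property of tensor product components, with the usual proof by multiplying matrix coefficients.

\begin{lemma}
If $V(\mu_1),\dots,V(\mu_N)$ are components of $V(\rho)\otimes V(\rho)$, not necessarily distinct, then $V(\mu_1+\dots+\mu_N)\subset V(N\rho)\otimes V(N\rho)$.
\end{lemma}

\begin{proof}
Let $G$ be the simply-connected group of $\g$, and view $M=V(\rho)\otimes V(\rho)$ as an irreducible $G\times G$-module. Let $\eta$ be a lowest weight vector of $M^*$. Then $\eta^{\otimes N}$ is a lowest weight vector of weight $(-N\rho,-N\rho)$. So it generates a $G\times G$-submodule $E\subset (M^*)^{\otimes N}$ with $E^*\simeq V(N\rho)\otimes V(N\rho)$.

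For $1\leq p\leq N$, choose a highest weight vector $v_p\in M$ of weight $\mu_p$ for the diagonal action of $\g$, and put $v=v_1\otimes\dots\otimes v_N$. For $x\in G\times G$,
\[
\langle x\,\eta^{\otimes N},v\rangle=\prod_{p=1}^N\langle x\eta,v_p\rangle .
\]
Each factor is a nonzero regular function of $x$, because the orbit of $\eta$ spans $M^*$. As $G\times G$ is an irreducible variety, the product is nonzero. Hence $v$ has nonzero image under the equivariant restriction map $M^{\otimes N}\to E^*$. This image is a highest weight vector of weight $\mu_1+\dots+\mu_N$ for the diagonal action of $\g$.
\end{proof}

\end{document}
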